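# Optimal continuous-variable quantum teleportation with an arbitrary pure non-Gaussian resource

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest fidelity with which a coherent state of unknown amplitude can be teleported using any given pure resource at any given success probability. The optimization covers all local operations and classical communication, Gaussian or not. The answer is a concave maximization that depends only on the Schmidt coefficients of the resource. It gives a necessary and sufficient test for optimality of the Braunstein–Kimble protocol in the Schmidt basis, which the two-mode squeezed vacuum passes. For the photon-subtracted two-mode squeezed Fock state (PS-TMSFS), the standard protocol can be far from optimal. At squeezing $\xi=0.8$, where the best reported heralded fidelity is $0.86$, every subtraction configuration studied so far reaches at least $0.88$, and the unsubtracted state reaches $0.89$ deterministically. As more photons are subtracted, the standard fidelity tends to a limit below one, while the optimal fidelity tends to one. For every pure input of finite energy, including Fock and cat states, we also obtain the sharp trade-off between fidelity and success probability when the latter is small.

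## I. Introduction

Teleportation uses shared entanglement and classical messages to transmit a quantum state. For continuous-variable (CV) systems, the standard scheme is that of Vaidman [1] and of Braunstein and Kimble (BK) [2]. Its usual resource is the two-mode squeezed vacuum (TMSV), whose finite squeezing limits the fidelity.

Photon subtraction, photon addition and other non-Gaussian operations can raise this fidelity, usually at the price of a small success probability [3–8]. Ankita and Chatterjee [9] recently studied the photon-subtracted two-mode squeezed Fock state (PS-TMSFS), and its photon-added counterpart followed [10]. Among four subtraction configurations, Ref. [9] found that the symmetric ones outperform the asymmetric ones and that $(2,2)$ is the best. Comparisons of this kind keep the BK protocol fixed, so they do not show how well a resource could perform.

The known optimality results restrict either the protocol or the resource. References [11–14] optimize within Gaussian resources and Gaussian operations or channels. Reference [15] optimizes the resource of the BK protocol at fixed energy, and Ref. [16] compares that protocol with a hybrid one. Unrestricted protocols have been treated without entanglement [17] and at bounded Schmidt rank. In the latter setting, Namiki [18] derived coherent-state benchmarks and conjectured their simplest form, and Gao and Adesso [19] found the optimal simulation of pure-loss and amplifier channels. A rank bound gives no information about squeezed resources, whose Schmidt rank is infinite. To our knowledge, the unrestricted optimum has not been established even for the TMSV.

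In this work we find that optimum for every pure resource and every success probability. The main result is Eq. (9), and its derivation has three steps.

1. We reduce an arbitrary protocol to local processing followed by BK teleportation. This parallels the finite-dimensional result of Ref. [20] and uses a squeezed probe, as in Refs. [13,18].
2. We show that the Fock basis is the best Schmidt basis, using the majorization theorem of De Palma, Trevisan and Giovannetti [21]. Rearrangement arguments for second moments appear in Refs. [22,23].
3. We optimize the Schmidt coefficients using the theory of pure-state conversion [24,25].

Section II gives the Schmidt spectrum of the PS-TMSFS. Section III derives the optimal fidelity, first for Gaussian and then for non-Gaussian inputs, and Section IV concludes. Appendix A contains the phase-space arguments, Appendix B the asymptotic estimates, and Appendix C the coefficients used in the comparison with Ref. [9].

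## II. Schmidt spectrum of PS-TMSFS

Let $a$ and $b$ be the modes of Alice and Bob, let $S_2(\xi)=\exp[\xi(a^\dagger b^\dagger-ab)]$ with $\xi>0$, and put $\lambda=\tanh\xi$. The Fock expansion of the two-mode squeezed Fock state (TMSFS) in Ref. [9] can be written, for equal seeds, as

$$
S_2(\xi)|m,m\rangle=\frac{(-\lambda)^m}{\cosh\xi}\sum_{j\ge0}\lambda^jR_m(j)\,|j,j\rangle,\qquad
R_m(j)=\sum_{r=0}^m\binom mr\binom jr(-\sinh^2\xi)^{-r}.
\tag{1}
$$

Here $R_m$ is a polynomial of degree $m$, and $R_1(j)\propto j-\sinh^2\xi$.

Each mode then meets a beam splitter of transmissivity $T$. Detecting $n$ reflected photons maps $|j\rangle$ to $[\binom jn(1-T)^nT^{j-n}]^{1/2}|j-n\rangle$. The configuration $(n_1,n_2)$ therefore heralds the state

$$
|\psi\rangle\propto\sum_j R_m(j)\sqrt{\binom j{n_1}\binom j{n_2}}\;z^j\,|j-n_1,j-n_2\rangle,\qquad z=T\lambda .
\tag{2}
$$

The unsubtracted TMSFS is the case $n_1=n_2=0$, $T=1$.

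Equation (2) is a Schmidt decomposition up to signs and ordering. For any pure resource we denote the squared Schmidt coefficients by $p_0\ge p_1\ge\cdots$. For any nonnegative sequence $q$ we define the tails

$$
E_l(q)=\sum_{k\ge l}q_k .
$$

The moduli of the coefficients in Eq. (2) eventually decrease, and they decay as a power of $j$ times $z^j$. Hence

$$
E_l(p)=z^{2l+o(l)}\qquad(l\to\infty).
\tag{3}
$$

## III. Optimal teleportation fidelity

Alice receives $|\phi_\beta\rangle=D(\beta)|\phi\rangle$, where the pure state $\phi$ is known and the displacement $\beta$ is not. The BK fidelity does not depend on $\beta$, so this is the task whose fidelity is computed in Ref. [9]. As in the classical benchmark [17], we draw $\beta$ from $\mu_\eta(\beta)=(\eta/\pi)e^{-\eta|\beta|^2}$ and let $\eta\to0$.

A protocol is any sequence of local operations and classical communication (LOCC) on the input and the resource $\rho$, at the end of which the run is accepted or rejected. The accepted runs define a trace-nonincreasing map $\mathcal E$ from Alice's input mode to Bob's output mode. Its success probability and fidelity are

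$$
P_{\mathcal E}=\int d^2\beta\,\mu_\eta\operatorname{Tr}\mathcal E(\phi_\beta),\qquad
F_{\mathcal E}=\frac1{P_{\mathcal E}}\int d^2\beta\,\mu_\eta\,\langle\phi_\beta|\mathcal E(\phi_\beta)|\phi_\beta\rangle .
\tag{4}
$$

For $0<P\le1$, let $\mathcal F^{(\eta)}_\phi(\rho,P)$ be the supremum of $F_{\mathcal E}$ over all protocols with $P_{\mathcal E}\ge P$. The protocol may depend on $\eta$, and its acceptance may depend on the input.

The BK protocol displaces the input by a random amount, distributed as the normal operator $Z=b-a^\dagger$ in the resource state. With a two-mode resource $\sigma$, its fidelity is therefore $\operatorname{Tr}[\sigma W_\phi]$ [15,26], where

$$
W_\phi=|\chi_\phi(Z)|^2,\qquad \chi_\phi(\zeta)=\langle\phi|D(\zeta)|\phi\rangle .
\tag{5}
$$

Appendix A shows that the same operator governs every protocol:

$$
\mathcal F_\phi(\rho,P):=\lim_{\eta\to0}\mathcal F^{(\eta)}_\phi(\rho,P)=\sup_\sigma\operatorname{Tr}[\sigma W_\phi].
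\tag{6}
$$

The supremum runs over the two-mode states that LOCC can herald from $\rho$ with probability at least $P$. The corresponding protocols perform equally well for all $\beta$, so $\mathcal F_\phi$ is also the best fidelity that can be guaranteed for every displacement.

### A. Teleportation of Gaussian input states

#### 1. Coherent state

For $\phi=|0\rangle$ we drop the subscript $\phi$, so that $W=e^{-Z^\dagger Z}$. The resource $|q\rangle=\sum_k\sqrt{q_k}\,|k,k\rangle$ has the known BK fidelity [5]

$$
f(q)=\sum_{k,l\ge0}M_{kl}\sqrt{q_kq_l},\qquad M_{kl}=\frac1{2^{k+l+1}}\binom{k+l}k .
\tag{7}
$$

Appendix A proves that any two-mode vector $\Psi$ with squared Schmidt coefficients $r_0\ge r_1\ge\cdots$ obeys

$$
\langle\Psi|W|\Psi\rangle\le f(r).
\tag{8}
$$

We can now state the main result. *For every pure resource $\psi$, on any number of modes, and every $0<P\le1$,*

$$
\boxed{\;\mathcal F(\psi,P)=\max\Big\{f(q):\ q_k\ge0,\ \ \sum_kq_k=1,\ \ P\,E_l(q)\le E_l(p)\ \text{for all } l\Big\}.\;}
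\tag{9}
$$

*For a prior of finite width, $\mathcal F\le\mathcal F^{(\eta)}\le(1+\eta)\mathcal F$.*

The function $f$ is concave and continuous, and the constraints are linear. The feasible set is compact in $\ell^1$ because its tails are uniformly small, so the maximum exists. The finite-width bound is proved in Appendix A.

To prove the upper bound in Eq. (9), consider a heralded state $\sigma$ in Eq. (6). It has the form

$$
\sigma=\frac1{P'}\sum_iK_i|\psi\rangle\langle\psi|K_i^\dagger,\qquad K_i=A_i\otimes B_i,\qquad\sum_iK_i^\dagger K_i\le1,\qquad P'\ge P .
$$

For continuous outcomes the sums are integrals. Let $r^{(i)}$ be the ordered squared Schmidt coefficients of the unnormalized vector $K_i\psi$, and put $q=\sum_ir^{(i)}/P'$.

Let $\psi_l$ be the sum of the first $l$ Schmidt terms of $\psi$. The vector $K_i\psi_l$ has Schmidt rank at most $l$. By the Eckart–Young theorem, $E_l(r^{(i)})$ is the least squared distance from $K_i\psi$ to a vector of that rank. Consequently

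$$
P'E_l(q)\le\sum_i\|K_i(\psi-\psi_l)\|^2\le\|\psi-\psi_l\|^2=E_l(p),
$$

so $q$ is feasible. Since $M_{kl}\ge0$, Eq. (8) and the Cauchy–Schwarz inequality give

$$
\operatorname{Tr}[\sigma W]\le\frac1{P'}\sum_{k,l}M_{kl}\sum_i\sqrt{r^{(i)}_kr^{(i)}_l}\le f(q).
\tag{10}
$$

To attain the bound we use Vidal's theorem [24]. It states that, for ordered spectra $p$ and $q$ of finite rank, LOCC converts the first pure state into the second with probability $\min_lE_l(p)/E_l(q)$. Ordering $q$ can only lower its tails. At finite rank, Alice and Bob can therefore herald $|q\rangle$ with probability at least $P$ for any feasible $q$, and then run the BK protocol.

At infinite rank, Alice first projects onto her first $N$ Schmidt vectors, which leaves a normalized spectrum $p^N$. The parties then convert to the target $q^N$ defined by $E_l(q^N)=\min\{E_l(q),E_l(p^N)/P\}$. If the projection fails, which has probability $E_N(p)$, they use the vacuum as resource and accept. The total success probability is at least $P$. As $N\to\infty$ we have $q^N\to q$, so the heralded state tends to $|q\rangle$ in trace norm. This proves Eq. (9).

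A proposed maximizer is easy to certify. Let $q$ be feasible and positive on the support of $p$, to which we restrict all indices, and define

$$
c_k=\sqrt{q_k},\qquad g_k=\frac{(Mc)_k}{c_k}.
\tag{11}
$$

*If $g_k$ is nondecreasing, and $g_l=g_{l-1}$ whenever $PE_l(q)<E_l(p)$, then $q$ is optimal.* Indeed, any feasible $q'$ satisfies $2\sqrt{q'_kq'_l}\le q'_kc_l/c_k+q'_lc_k/c_l$, and so

$$
f(q')\le\sum_kq'_kg_k=g_0+\sum_{l\ge1}(g_l-g_{l-1})E_l(q')\le\sum_kq_kg_k=f(q).
$$

Now take $P=1$ and $q=p$. If $g_k>g_{k+1}$ for some $k$, moving a little weight from $k+1$ to $k$ preserves feasibility and increases $f$, because $\partial f/\partial q_k=g_k$. Thus *BK teleportation with $\sum_k\sqrt{p_k}|k,k\rangle$ is the optimal deterministic protocol if and only if $g_k$ is nondecreasing.*

We apply this test first to the TMSV, for which $c_k\propto\lambda^k$. Since $\sum_lM_{kl}\lambda^l=(2-\lambda)^{-k-1}$, we have $g_k\propto[\lambda(2-\lambda)]^{-k}$, which increases. Hence

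$$
\mathcal F(\mathrm{TMSV},1)=\frac{1+\lambda}2=\frac1{1+e^{-2\xi}} .
\tag{12}
$$

No deterministic non-Gaussian or hybrid protocol improves on the BK value.

The same holds after identical thermal loss on both arms, provided $w=\langle Z^\dagger Z\rangle<1$. Such a state is a TMSV with $e^{-2\xi'}=w$ to which random correlated displacements have been added along the antisqueezed quadratures. Adding them is an LOCC operation, so Eq. (12) gives $\mathcal F\le1/(1+w)$. The BK protocol attains this value.

For $P$ near one, the optimal heralded operation on a TMSV simply multiplies the vacuum amplitude by $\kappa=[(P-\lambda^2)/(1-\lambda^2)]^{1/2}$. This saturates every constraint with $l\ge1$ and gives $(Mc)_k\propto(2-\lambda)^{-k-1}-(1-\kappa)2^{-k-1}$, so $g_k$ increases for $k\ge1$. Therefore

$$
\mathcal F(\mathrm{TMSV},P)=\frac{1-\lambda^2}{P}\left[\frac1{2(1-\lambda)}-\frac{2(1-\kappa)}{2-\lambda}+\frac{(1-\kappa)^2}2\right]
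\tag{13}
$$

whenever $g_0\le g_1$. That condition holds strictly at $P=1$, and hence on an interval below it.

For photon-subtracted resources the test can fail. The $(1,1)$ subtracted TMSV has $c_k\propto(k+1)z^k$, which is ordered for $z\le1/2$, and

$$
g_k\propto\frac{2+kz}{k+1}\,[z(2-z)]^{-k}.
$$

This sequence is log-convex, so it is nondecreasing exactly when $g_0\le g_1$, that is, when $4z^2-7z+2\ge0$. The BK protocol is thus optimal for $z\le(7-\sqrt{17})/8\approx0.36$, and strictly suboptimal between that value and $1/2$.

We turn to the PS-TMSFS. The choice $q=p$ is always feasible, and it requires only local unitaries that permute Fock states and correct signs. With $c_k=\sqrt{q_k}$, Jensen's inequality gives

$$
f(q)\ge e^{-\Delta},\qquad\Delta=\langle q|Z^\dagger Z|q\rangle=\sum_{k\ge0}(k+1)(c_k-c_{k+1})^2 .
\tag{14}
$$

Table I lists the resulting bounds at the working point of Ref. [9]. They are derived in Appendix C.

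**Table I.** Bounds for $m=1$ and $\xi=0.8$, with $T=0.9$ for the subtracted states. No run is rejected once the resource has been prepared.

| Resource | Upper bound on $\Delta$ | Lower bound on $\mathcal F(\psi,1)$ |
|---|---|---|
| Unsubtracted TMSFS | 0.111 | 0.894 |
| $(0,1)$ | 0.127 | 0.880 |
| $(0,2)$ | 0.109 | 0.896 |
| $(1,1)$ | 0.114 | 0.892 |
| $(2,2)$ | 0.102 | 0.903 |

At this squeezing the TMSV gives $0.832$. The largest value reported in Ref. [9], over all four configurations and all $T$, is $0.86$. Every row of Table I exceeds it, including $(0,2)$, which ranked last there. The poor BK performance of the asymmetric states therefore comes from their Schmidt bases rather than from a shortage of entanglement. The first row needs no photon subtraction at all.

The difference becomes qualitative when more photons are subtracted. For fixed $m$, $\xi$ and $T$, Appendix B shows that the $(n,n)$ state satisfies

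$$
\lim_{n\to\infty}F_{\rm BK}=\frac1{\sqrt{2-z}}<1,\qquad\text{whereas}\qquad\mathcal F(\psi,1)\ge1-O(n^{-1/2}).
\tag{15}
$$

The second statement also holds for one-sided subtraction $(0,n)$.

Equation (8) also settles the case of bounded rank. Over states of Schmidt number at most $d$, the maximum of $\operatorname{Tr}[\sigma W]$ is the largest eigenvalue of the leading $d\times d$ block of $M$. This proves Namiki's conjecture [18] for unit gain and a flat prior.

#### 2. Squeezed vacuum state

For any Gaussian unitary $U$, Eq. (A1) gives $W_{U\phi}=(U^*\otimes U)W_\phi(U^*\otimes U)^\dagger$. Local unitaries do not change the supremum in Eq. (6), so

$$
\mathcal F_{U\phi}(\rho,P)=\mathcal F_\phi(\rho,P).
\tag{16}
$$

Equation (9) and the fidelity bounds of Table I therefore hold for displaced squeezed states with any known squeezing. The decay of the fidelity with input squeezing seen in Ref. [9] is absent from the optimal protocol.

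### B. Teleportation of non-Gaussian input states

Let $\phi$ be any pure state of finite energy with covariance matrix $V$. Put $\nu=2\sqrt{\det V}$, with the convention that $\nu=1$ for the vacuum. By Eq. (16) we may assume zero mean and $V=(\nu/2)\mathbb 1$.

Write $D(\zeta)=e^{iG}$, so that $G$ has variance $\nu|\zeta|^2$ in $\phi$. If $G_1$ and $G_2$ are independent outcomes of measuring $G$, then

$$
|\chi_\phi(\zeta)|^2=\mathbb E\cos(G_1-G_2)\ge1-\nu|\zeta|^2 .
$$

Every feasible $q$ thus gives

$$
\mathcal F_\phi(\psi,P)\ge1-\nu\Delta .
\tag{17}
$$

Appendix B shows that this bound, with the best $q$, is asymptotically sharp. *For every pure input of finite energy and every pure resource obeying Eq. (3) with $0<z<1$,*

$$
1-\mathcal F_\phi(\psi,P)=\big(1+o(1)\big)\,\frac{\nu\,j_0^2}{2}\,\frac{\ln(1/z)}{\ln(1/P)}\qquad(P\to0),
\tag{18}
$$

*where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$.*

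Taking $\psi$ to be the unsubtracted TMSFS, with $z=\tanh\xi$, this law bounds every local scheme of photon subtraction, addition, catalysis or noiseless amplification. The Fock seed $m$ does not affect the leading term.

#### 1. Fock state

For $\phi=|n\rangle$, Eq. (18) holds with $\nu=2n+1$. For a single photon, $|\chi_\phi|^2=e^{-x}(1-x)^2$ with $x=|\zeta|^2$. This is at least the convex function $e^{-x}\max(1-x,0)^2$, so

$$
\mathcal F_{|1\rangle}\ge e^{-\Delta}(1-\Delta)^2\qquad(\Delta\le1).
$$

The unsubtracted TMSFS of Table I therefore gives at least $0.707$ deterministically. The BK value for a TMSV of the same squeezing is $(1+e^{-4\xi})/(1+e^{-2\xi})^3=0.599$.

#### 2. Schrödinger cat state

The even cat state $\propto|\gamma\rangle+|-\gamma\rangle$ has $\langle a^\dagger a\rangle=|\gamma|^2\tanh|\gamma|^2$ and $\langle a^2\rangle=\gamma^2$. Equation (18) holds with

$$
\nu=\sqrt{(1+2|\gamma|^2\tanh|\gamma|^2)^2-4|\gamma|^4}.
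$$

For the odd cat state, $\tanh$ is replaced by $\coth$. The even state with $\gamma=1$ has $\nu<1.54$, so by Eq. (17) the same unsubtracted resource gives at least $0.829$ deterministically.

## IV. Conclusion

Equation (9) gives the optimal fidelity for teleporting coherent and squeezed states with any pure resource at any success probability. It proves that the BK protocol is the best deterministic use of a TMSV, and it shows that the same protocol can leave much of the entanglement of a PS-TMSFS unused. At the working point of Ref. [9], local reordering of Fock states already exceeds the best reported fidelity, even without photon subtraction. For non-Gaussian inputs, Eq. (18) gives the exact leading behavior of the trade-off with success probability.

These optima allow arbitrary local operations, and we have not shown how to reach them with linear optics. The exact optimum remains open for narrow priors, for general mixed resources, and for non-Gaussian inputs at fixed success probability.

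## Appendix A: Phase-space description of an arbitrary protocol

### 1. The fidelity operator

A star denotes complex conjugation in the Fock basis. We first show that

$$
W_\phi=\int\frac{d^2\beta}\pi\,|\phi_\beta^*\rangle\langle\phi_\beta^*|\otimes|\phi_\beta\rangle\langle\phi_\beta| .
\tag{A1}
$$

Identify $|u^*\rangle|v\rangle$ with the Hilbert–Schmidt operator $|v\rangle\langle u|$. Then $Z$ acts as $A\mapsto[a,A]$. Since $[a,D(\zeta)]=\zeta D(\zeta)$, it multiplies the function $\operatorname{Tr}[D(\zeta)^\dagger A]$ by $\zeta$. Moreover, $\langle\phi_\beta|D(\zeta)|\phi_\beta\rangle=\chi_\phi(\zeta)e^{\zeta\beta^*-\zeta^*\beta}$. Plancherel's theorem then gives

$$
\int\frac{d^2\beta}\pi|\langle\phi_\beta|A|\phi_\beta\rangle|^2=\int\frac{d^2\zeta}\pi|\chi_\phi(\zeta)|^2\,\big|\operatorname{Tr}[D(\zeta)^\dagger A]\big|^2,
$$

which is Eq. (A1). For $\phi=|0\rangle$, a Gaussian integral yields $\langle k,k|W|l,l\rangle=M_{kl}$.

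### 2. Proof of Eq. (6)

Heralding $\sigma$ and running the BK protocol gives $\mathcal F^{(\eta)}_\phi\ge\sup_\sigma\operatorname{Tr}[\sigma W_\phi]$ for every $\eta$.

Conversely, take any protocol $\mathcal E$ with $P_{\mathcal E}\ge P$. Put $x=1/(1+\eta)$ and $\tau=(1-x)x^{\hat n}$. Alice can locally prepare a TMSV with marginal $\tau$ and send one half through $\mathcal E$. The resulting unnormalized state $\omega$ is heralded from $\rho$ by LOCC. With $|v_\beta\rangle=\pi^{-1/2}\tau^{1/2}|\phi_\beta\rangle$, Eq. (A1) gives

$$
\operatorname{Tr}\omega=\int d^2\beta\operatorname{Tr}\mathcal E(|v_\beta\rangle\langle v_\beta|),\qquad
\operatorname{Tr}[\omega W_\phi]=\int d^2\beta\,\langle\phi_\beta|\mathcal E(|v_\beta\rangle\langle v_\beta|)|\phi_\beta\rangle .
$$

Replacing $v_\beta$ by $u_\beta=\sqrt{\mu_\eta(\beta)}\,\phi_\beta$ turns these quantities into $P_{\mathcal E}$ and $P_{\mathcal E}F_{\mathcal E}$. Both families have unit total squared norm. Each replacement therefore changes the value by at most

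$$
\int d^2\beta\,\big\||u_\beta\rangle\langle u_\beta|-|v_\beta\rangle\langle v_\beta|\big\|_1\le\delta:=2\sqrt{2-2I},\qquad I=\int d^2\beta\,\langle u_\beta|v_\beta\rangle .
$$

The operator $\tau^{1/2}$ is proportional to a thermal state, and the Gaussian average in $I$ adds $2/\eta$ to its mean photon number. Thus

$$
I=\frac{2\sqrt{1-x}}{\sqrt\eta\,(1-\sqrt x)(N+1)}\,\langle\phi|\Big(\frac N{N+1}\Big)^{\hat n}|\phi\rangle,\qquad N=\frac{\sqrt x}{1-\sqrt x}+\frac2\eta .
$$

As $\eta\to0$ we have $1-\sqrt x\sim\eta/2$ and $N\sim4/\eta$, so $I\to1$. Hence $\delta\to0$ at a rate independent of the protocol.

If $\operatorname{Tr}\omega<P$, the parties accept enough rejected runs to restore the probability $P$. The normalized state $\sigma$ is then admissible in Eq. (6), and

$$
\operatorname{Tr}[\sigma W_\phi]\ge\frac{P_{\mathcal E}F_{\mathcal E}-\delta}{P_{\mathcal E}+\delta}\ge F_{\mathcal E}-\frac{2\delta}P .
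$$

This proves Eq. (6).

For coherent states, $|v_\beta\rangle=\sqrt{(1-x)/\pi}\,e^{-(1-x)|\beta|^2/2}|\sqrt x\beta\rangle$, so $\operatorname{Tr}\omega=P_{\mathcal E}$ exactly. Let Bob apply the quantum-limited amplifier of gain $1/x$, whose adjoint maps $|\beta\rangle\langle\beta|$ to $x|\sqrt x\beta\rangle\langle\sqrt x\beta|$. The resulting normalized state has $\operatorname{Tr}[\sigma W]=xF_{\mathcal E}$. Hence $\mathcal F^{(\eta)}\le(1+\eta)\mathcal F$.

### 3. Proof of Eq. (8)

We prove a slightly more general inequality, which Appendix B needs. For $t>0$, define

$$
W_t=e^{-tZ^\dagger Z}=\int\frac{d^2\beta}{\pi t}e^{-|\beta|^2/t}D(\beta^*)\otimes D(\beta),\qquad
\Phi_t(C)=\int\frac{d^2\beta}{\pi t}e^{-|\beta|^2/t}D(\beta)CD(\beta)^\dagger .
$$

Since $D(\beta^*)=D(\beta)^*$, we have

$$
M^{(t)}_{kl}:=\langle k,k|W_t|l,l\rangle=\langle k|\Phi_t(|l\rangle\langle l|)|k\rangle\ge0 .
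$$

Let $f_t$ be Eq. (7) with $M^{(t)}$ in place of $M=M^{(1)}$.

Take $\Psi=\sum_k\sqrt{r_k}\,|e_k\rangle|e'_k\rangle$ of finite Schmidt rank. Put $C=\sum_k\sqrt{r_k}|e_k\rangle\langle e_k|$, and define $C'$ in the same way from the $e'_k$. In the expansion of $\langle\Psi|W_t|\Psi\rangle$, use

$$
2\,|\langle e_k|D(\beta^*)|e_l\rangle\langle e'_k|D(\beta)|e'_l\rangle|\le|\langle e_k|D(\beta^*)|e_l\rangle|^2+|\langle e'_k|D(\beta)|e'_l\rangle|^2 .
$$

Summing and integrating gives

$$
\langle\Psi|W_t|\Psi\rangle\le\tfrac12\operatorname{Tr}[C\Phi_t(C)]+\tfrac12\operatorname{Tr}[C'\Phi_t(C')].
\tag{A2}
$$

For a positive trace-class operator $C$, let $C^\downarrow$ be the Fock-diagonal operator with the same eigenvalues in decreasing order. The theorem of Ref. [21] applies to every one-mode gauge-covariant Gaussian channel $\Phi$, that is, to a quantum-limited attenuator followed by a quantum-limited amplifier. It states that $\Phi(C^\downarrow)$ is Fock-diagonal with decreasing entries and majorizes $\Phi(C)$.

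The channel $\Phi_t$ is of this type, with transmissivity $1/(1+t)$ and gain $1+t$. By Ky Fan's maximum principle, each trace in Eq. (A2) is then at most $\operatorname{Tr}[C^\downarrow\Phi_t(C^\downarrow)]=f_t(r)$. Since $W_t$ is bounded, truncation extends this to infinite rank:

$$
\langle\Psi|W_t|\Psi\rangle\le f_t(r).
\tag{A3}
$$

Equation (8) is the case $t=1$. Equation (10) likewise holds with $W_t$ and $f_t$.

## Appendix B: Asymptotic fidelities

### 1. Many subtracted photons

For the configuration $(n,n)$, the coefficient of $|k,k\rangle$ in Eq. (2) is proportional to $R_m(k+n)\,\varpi_k$, where

$$
\varpi_k=\binom{k+n}nz^k(1-z)^{n+1}.
$$

This is the distribution of a sum of $n+1$ independent geometric variables. Its mean is $\bar k=(n+1)z/(1-z)$ and its variance is $s^2=\bar k/(1-z)$. Put $y=(k-\bar k)/s$.

By the local central limit theorem [27], $s\varpi_k-(2\pi)^{-1/2}e^{-y^2/2}\to0$ uniformly in $k$. Each moment of $y$ under $\varpi$ is bounded in $n$. The ratio $R_m(k+n)/R_m(\bar k+n)$ tends to one uniformly for bounded $y$, and it is $O((1+|y|)^m)$ uniformly for large $n$. The moment bounds therefore control the tails. It follows that, up to a global sign, the normalized coefficient vector differs by $o(1)$ in $\ell^2$ from

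$$
\Gamma_k=(\pi s^2)^{-1/4}e^{-y^2/2}.
$$

Since $\|M\|\le1$, we have $F_{\rm BK}=\Gamma^TM\Gamma+o(1)$.

Row $k$ of $M$ is the distribution of a sum $l$ of $k+1$ independent geometric variables, each of mean $1$ and variance $2$. For bounded $y$, the variable $(l-k)/s$ thus converges to a centered Gaussian $Y$ of variance $2\bar k/s^2=2(1-z)$. Dominated convergence gives

$$
F_{\rm BK}\to\mathbb E\int\frac{dy}{\sqrt\pi}\,e^{-y^2/2-(y+Y)^2/2}=\mathbb E\,e^{-Y^2/4}=\frac1{\sqrt{2-z}} .
$$

We next bound the largest Schmidt probability. Fix $A>0$. The local limit theorem shows that $p_0=O(n^{-1/2})$ if the maximum lies in $|y|\le A$. Outside this window the log-concave sequence $\varpi_k$ decays exponentially in $|y|$, uniformly for large $n$, and this dominates the polynomial factor. Hence $p_0=O(n^{-1/2})$ in all cases. For $(0,n)$ the Schmidt probabilities are proportional to $R_m(k+n)^2\varpi_k$, with $z^2$ in place of $z$, and the same estimate holds.

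Let $d=\lfloor1/p_0\rfloor$. Every decreasing $q$ supported on $d$ levels is feasible at $P=1$, because $E_l(q)\le1-l/d\le1-lp_0\le E_l(p)$ for $l\le d$. The choice $c_k\propto d-k$ for $k<d$ has $\Delta=3/(2d+1)$. Equation (14) completes the proof of Eq. (15).

### 2. Small success probability

Put $K=\ln(1/P)/[2\ln(1/z)]$. Equation (18) is equivalent to $K(1-\mathcal F_\phi)\to\nu j_0^2/4$. The series $L_k(x)=\sum_r\binom kr(-x)^r/r!$ for the Laguerre polynomials gives the Mehler–Heine limit [28]

$$
L_k(y/d)-J_0\big(2\sqrt{ky/d}\big)\to0\qquad(d\to\infty),
\tag{B1}
$$

uniformly for $k\le2d$ and bounded $y$. In particular, the smallest zero $\ell_d$ of $L_d$ satisfies $d\,\ell_d\to j_0^2/4$.

*Attainability.* Fix $0<\epsilon<1$ and take $d=\lfloor(1-\epsilon)K\rfloor$. By Eq. (3), $E_{d-1}(p)\ge P$ for small $P$, so every $q$ on the first $d$ levels is feasible. Choose $c_k\propto L_k(\ell_d)$ for $k<d$. These numbers are positive because the zeros interlace. The recurrence

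$$
(2k+1)L_k-kL_{k-1}-(k+1)L_{k+1}=xL_k
$$

gives $\Delta=\ell_d$. Equation (17) then yields $\limsup K(1-\mathcal F_\phi)\le\nu j_0^2/[4(1-\epsilon)]$.

*An eigenvalue bound.* Let $\Lambda_d(t)$ be the largest eigenvalue of the leading $d\times d$ block of $M^{(t)}$. We claim that

$$
\liminf_{d\to\infty}d\,[1-\Lambda_d(t)]\ge t\,j_0^2/4 .
\tag{B2}
$$

The channel $\Phi_t$ multiplies $D(\zeta)$ by $e^{-t|\zeta|^2}$, and it adds $t$ to the mean photon number of a thermal state. Taking diagonal matrix elements of these two statements gives

$$
\sum_lM^{(t)}_{kl}L_l(x)=e^{-tx}L_k(x),\qquad
\sum_lM^{(t)}_{kl}u^l=\frac{[u+t(1-u)]^k}{[1+t(1-u)]^{k+1}} .
\tag{B3}
$$

The second identity extends analytically to $0\le u<1+1/t$.

Fix $0<y<j_0^2/4$ and $1<\alpha<2$ with $\alpha y<j_0^2/4$, and put $h_k=L_k(y/d)$. By Eq. (B1), for large $d$ the numbers $h_k$ with $k\le\alpha d$ exceed a positive constant. For all $k$ we have $|h_k|\le e^{y/2d}$, since $|\langle k|D(\zeta)|k\rangle|\le1$. For $k<d$, Markov's inequality with $u=1+\theta$ gives

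$$
\sum_{l>\alpha d}M^{(t)}_{kl}\le\frac1{1-t\theta}\left[\frac{1+\theta/(1-t\theta)}{(1+\theta)^\alpha}\right]^d .
$$

For a small fixed $\theta>0$ the bracket is less than one. The first identity in Eq. (B3) therefore implies, uniformly in $k<d$,

$$
\sum_{l<d}M^{(t)}_{kl}h_l\le\big[e^{-ty/d}+o(1/d)\big]h_k .
$$

The block has nonnegative entries and $h_k>0$, so $\Lambda_d(t)\le e^{-ty/d}+o(1/d)$. Letting $y\to j_0^2/4$ proves Eq. (B2).

*Converse.* Finite energy implies $1-|\chi_\phi(\zeta)|^2=\nu|\zeta|^2(1+o(1))$ near the origin. The function $\chi_\phi$ is continuous and vanishes at infinity. It also satisfies $|\chi_\phi(\zeta)|<1$ for $\zeta\ne0$, because a nontrivial displacement has no eigenvectors. Hence $1-|\chi_\phi|^2$ is bounded away from zero outside any neighborhood of the origin. For each $0<\epsilon<1$, a sufficiently large $t$ thus gives

$$
1-W_\phi\ge(1-\epsilon)\,\frac\nu t\,(1-W_t).
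\tag{B4}
$$

Take $d=\lceil(1+\epsilon)K\rceil$. By Eq. (3), every feasible $q$ has $E_d(q)\le P^{\epsilon+o(1)}$. Split the vector $\sqrt q$ at index $d$ and use the operator bounds $0\le M^{(t)}\le1$. This gives

$$
f_t(q)\le\Big(\sqrt{\Lambda_d(t)}+\sqrt{E_d(q)}\Big)^2=\Lambda_d(t)+o(1/K).
$$

Combining this with Eq. (6), the $W_t$ version of Eq. (10), and Eqs. (B2) and (B4), we obtain

$$
\liminf_{P\to0}K(1-\mathcal F_\phi)\ge\frac{1-\epsilon}{1+\epsilon}\,\frac{\nu j_0^2}4 .
$$

Letting $\epsilon\to0$ in both bounds proves Eq. (18).

## Appendix C: Coefficients appearing in Table I

At $\xi=0.8$ we have $\sinh^2\xi=0.788732$. The unsubtracted state has $z=0.664037$, and the states with $T=0.9$ have $z=0.597633$. With $n=\max(n_1,n_2)$, the unnormalized Schmidt coefficients for $m=1$ are

$$
|j-\sinh^2\xi|\;\frac{j!}{\sqrt{(j-n_1)!\,(j-n_2)!}}\;z^{j-n},\qquad j\ge n .
\tag{C1}
$$

Let $\tilde c_0\ge\tilde c_1\ge\cdots$ be these numbers in decreasing order. For the unsubtracted state, the first sixteen are

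$$
\begin{gathered}
0.7887,\ 0.6475,\ 0.6244,\ 0.5437,\ 0.5341,\ 0.4468,\ 0.3536,\ 0.2726,\\
0.2061,\ 0.1535,\ 0.1403,\ 0.1130,\ 0.0824,\ 0.0596,\ 0.0428,\ 0.0306 .
\end{gathered}
$$

In all five cases, $\tilde c_k$ is the term $j=n+k$ for every $k\ge15$. From that index on, the ratio $\tilde c_{k+1}/\tilde c_k$ decreases toward $z$ from a value below $3/4$. Therefore

$$
\sum_{k\ge15}(k+1)(\tilde c_k-\tilde c_{k+1})^2\le(1-z)^2\,\tilde c_{15}^2\sum_{i\ge0}(16+i)\Big(\frac9{16}\Big)^i\le6.4\,\tilde c_{15}^2 .
$$

It follows that $\Delta\le\Sigma_1/\Sigma_0$, where

$$
\Sigma_1=\sum_{k=0}^{14}(k+1)(\tilde c_k-\tilde c_{k+1})^2+6.4\,\tilde c_{15}^2,\qquad\Sigma_0=\sum_{k=0}^{15}\tilde c_k^2 .
$$

Substituting Eq. (C1) into these finite sums gives the bounds below, and Table I follows from Eq. (14).

| Resource | $\tilde c_{15}$ | Upper bound on $\Sigma_1$ | Lower bound on $\Sigma_0$ |
|---|---|---|---|
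| Unsubtracted TMSFS | 0.0306 | 0.278 | 2.522 |
| $(0,1)$ | 0.0270 | 1.054 | 8.31 |
| $(0,2)$ | 0.1185 | 8.89 | 81.8 |
| $(1,1)$ | 0.1078 | 4.26 | 37.6 |
| $(2,2)$ | 1.9539 | 248.3 | 2441 |
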